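# The Limits of Progressive Decoupling: Semimonotone Problems and the Hardness of Inverting Near-Isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Progressive decoupling+ solves linkage problems whose semimonotonicity moduli satisfy $[\mu]_-[\rho]_-<1$. First-order methods solve $L$-Lipschitz $\rho$-comonotone equations when $[\rho]_-L<1$. We prove that both thresholds are intrinsic to the problems. Beyond either one, every randomized algorithm needs $\exp(n^{\Omega(1)})$ exact oracle calls in dimension $n$ to reach constant accuracy, even when the solution is unique and Lipschitz stable. We also give a polynomial method for $[\rho]_-L=1$, so Lipschitz comonotone equations have polynomial query complexity if and only if $[\rho]_-L\le1$. The lower bounds follow from a geometric theorem: for every $\delta\in(0,1]$, inverting a $(1+\delta)$-bi-Lipschitz homeomorphism of $\mathbb R^n$ requires $2^{n^{c\delta}}$ evaluations, even if Jacobians are available.

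## 1. Background

Let $X\subseteq\mathbb R^n$ be a linear subspace and $S:\mathbb R^n\rightrightarrows\mathbb R^n$ an operator. Consensus, operator splitting and multistage stochastic programming all lead to the *linkage problem*

$$
\text{find } x\in X,\ y\in X^\perp\quad\text{such that}\quad y\in S(x). \tag{P}
$$

Decoupling methods treat (P) using resolvents of $S$ and the projections $\Pi_X,\Pi_{X^\perp}$. Spingarn [20] proved convergence for maximally monotone $S$, and Rockafellar [18] allowed nonmonotonicity on $X^\perp$. Evens, Latafat and Patrinos [6] reached the $(\mu\Pi_{X^\perp},\rho\Pi_X)$-*semimonotone* operators, which satisfy

$$
\langle x-x',y-y'\rangle\ge\mu\|\Pi_{X^\perp}(x-x')\|^2+\rho\|\Pi_X(y-y')\|^2
$$

for all $(x,y),(x',y')\in\operatorname{gph}S$. For a maximal operator in this class and a solvable problem, their method, progressive decoupling+, attains residual $\varepsilon$ in $O(\varepsilon^{-2})$ iterations, provided that

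$$
[\mu]_-[\rho]_-<1. \tag{1.1}
$$

See [2, 3, 11] for later developments.

A parallel theory concerns equations $T(x)=0$ in which $T$ is $L$-Lipschitz and $\rho$-*comonotone*:

$$
\langle x-x',T(x)-T(x')\rangle\ge\rho\|T(x)-T(x')\|^2 .
$$

For $\rho<0$ this property is also called cohypomonotonicity. Imposing it only when $x'$ is a solution gives the weak Minty condition. A series of improvements led to the range

$$
[\rho]_-L<1 \tag{1.2}
$$

of [1, 17]. As recorded in [1], Fan, Li and Chen [7] conjectured that $1/L$ is the limit for first-order methods.

The tightness results in [6, 8, 17] show that particular iterations diverge outside their parameter ranges. They do not exclude other approaches, such as Newton or cutting-plane methods. The latter do solve Minty problems in polynomial time [4]. The classical lower bound for Brouwer fixed points [9] does not settle the matter either, since its instances need not satisfy an inequality between all pairs of points.

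In this work we show that crossing (1.1) or (1.2) by any fixed amount makes the problem intractable for all algorithms. Our main result, Theorem 3.4, does not mention monotonicity:

> For every $\delta\in(0,1]$, finding $x$ with $\|F(x)-e_1\|<1/2$, where $F$ is a $(1+\delta)$-bi-Lipschitz homeomorphism of $\mathbb R^n$ fixing the origin, requires $2^{n^{c\delta}}$ queries.

These equations are almost perfectly conditioned. The residual at any point gives the distance to the solution up to a factor $1+\delta$, and every Jacobian is almost orthogonal. Familiar kinds of hard instances cannot give this result. An affine map is identified by $n+1$ queries. If the Jacobian of $F$ has a Lipschitz constant polynomial in $n$, damped Newton steps solve the equation with polynomially many queries. In fixed dimension, bi-Lipschitz maps can be inverted efficiently [19].

Our construction uses several known ideas. Rotation through an angle that varies slowly with the logarithm of the radius goes back to John [12]. Matoušková [15] and Kalton [14] studied how far near-isometries can be from isometries in high dimension. Ives and Preiss [10] built a Lipschitz isomorphism of Hilbert space with a shift as a Gâteaux derivative. Revealing hidden coordinates one after another is the standard scheme for oracle lower bounds [5, 16], and nearly orthogonal vectors are the basis of dimension reduction [13].

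The new step is to fit an exponentially long chain of hidden coordinates into polynomial dimension while keeping the distortion close to one for *every* pair of points.

### 1.1 Organization

Section 2 identifies semimonotone linkage problems with comonotone equations. Section 3 constructs the hard near-isometries. Section 4 derives the exact thresholds for both problem classes, and Section 5 concludes. An auxiliary lemma and two proofs are deferred to the appendices.

### 1.2 Notation

Norms are Euclidean, matrices carry the Frobenius norm, and $\mathbb C$ is identified with $\mathbb R^2$. We write $[t]_-=\max\{-t,0\}$ and $J_S=(\mathrm{id}+S)^{-1}$. Comonotonicity of a set-valued operator is defined through its graph. A map is *$\beta$-bi-Lipschitz* if it multiplies every distance by a factor in $[1/\beta,\beta]$. The constants $c,C$ and those in $O(\cdot)$ are absolute, and $\widetilde O$ hides logarithms.

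An oracle is *local* if its answer at $x$ depends only on the germ of the map at $x$. This covers values, Jacobians and generalized Jacobians. Algorithms may be randomized and adaptive, may query anywhere, and have exact arithmetic and unlimited computing time.

Our maps are nonsmooth, so we use strict differentials. Given a point $x$, take sequences $x^m\ne\bar x^m$ converging to $x$. For each of the finitely many locally Lipschitz functions $g$ under consideration, pass to a subsequence along which

$$
dg:=\lim_{m\to\infty}\frac{g(x^m)-g(\bar x^m)}{\|x^m-\bar x^m\|}
$$

exists. We call this a *choice of differentials*. Then $\|dx\|=1$, and the chain rule holds for $C^1$ outer functions. Lipschitz and bi-Lipschitz bounds for outer functions pass to the differentials. If $g$ is a finite maximum or minimum of functions $g_i$, then $|dg|\le|dg_i|$ for some $i$ with $g_i(x)=g(x)$.

## 2. Linkage problems as comonotone equations

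Condition (1.1) can fail only if both moduli are negative. For $\mu,\rho<0$, set

$$
\gamma:=\sqrt{\mu/\rho},\qquad \nu:=\sqrt{\mu\rho}-1 .
$$

Define the *residual operator* $G$ of (P) by

$$
\operatorname{gph}G:=\{(x+y,\ \Pi_{X^\perp}x+\Pi_Xy)\mid y\in\gamma^{-1}S(x)\}. \tag{2.1}
$$

This is the fixed-point residual of Spingarn's method applied to $\gamma^{-1}S$. Evaluating $G(s)$ amounts to computing $x\in J_{\gamma^{-1}S}(s)$. The next lemma is a form of the partial inverse calculus of [6]; see also the forward interpretation in [2].

**Lemma 2.1 (residual operator).** *The operator $S$ is (maximally) $(\mu\Pi_{X^\perp},\rho\Pi_X)$-semimonotone if and only if $G$ is (maximally) $(-\nu)$-comonotone. The second component in (2.1) vanishes if and only if $(x,\gamma y)$ solves (P).*

*Proof.* The map $(x,y)\mapsto(s,v):=(x+y,\Pi_{X^\perp}x+\Pi_Xy)$ is a linear bijection, and $\langle s,v\rangle=\langle x,y\rangle+\|v\|^2$. After scaling $S$ by $\gamma^{-1}$, both moduli equal $-(1+\nu)$. For differences of graph points, semimonotonicity therefore reads $\langle\Delta x,\Delta y\rangle\ge-(1+\nu)\|\Delta v\|^2$. This is equivalent to $\langle\Delta s,\Delta v\rangle\ge-\nu\|\Delta v\|^2$. Bijectivity preserves maximality, and the last claim is immediate. ∎

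## 3. Near-isometries that are hard to invert

We construct a map whose first component stays small at every point of moderate norm that an algorithm can find. There are three ingredients.

1. A random change of variables makes one coordinate exponentially small at any point chosen without knowledge of the randomness.
2. A binary tree of rotations keeps its first output small until exponentially many such coordinates have been discovered in order.
3. Only polynomially many coordinates interact at any one point, so they can be stored along nearly orthogonal directions.

Until Theorem 3.4, we assume $\delta\in(0,\delta_0]$ for a sufficiently small absolute constant $\delta_0$. The first ingredient is proved in Appendix B.

**Lemma 3.1 (hiding a coordinate).** *Let $R>0$, let $D\ge1$ and $B\ge De^{1/\delta}/\delta$ be integers, and put $p=1+DB^8$. There is a random homeomorphism $H$ of $\mathbb R^p$ that always fixes $0$ and is always $(1+O(\delta))$-bi-Lipschitz, such that*

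$$
\mathbb P\big(|H(Z)_1|>RB^{-D}\big)\le4De^{-B^2/64}\qquad\text{for every fixed } Z \text{ with } \|Z\|\le R .
$$

### 3.1 A sparse layer of rotations

Fix an integer $\ell\ge2$, which will be the depth of the tree. Define $\tau$ and $\psi:[0,\tau]\to[0,\pi]$ by

$$
\psi'=-\kappa,\qquad \kappa:=\sin\psi+1/\ell,\qquad\psi(0)=\pi,\quad\psi(\tau)=0 .
$$

Then $1/\ell\le\kappa\le2$ and $|\kappa'|\le\kappa$. Using $\sin\psi\ge2\psi/\pi$ on $[0,\pi/2]$, we also have $1\le\tau\le\pi\log(1+\ell)$. Put

$$
M:=e^{\tau/\delta}\le(1+\ell)^{\pi/\delta},\qquad K:=\lceil2M^2\rceil. \tag{3.1}
$$

A *layer with threshold* $q>0$ acts on numbers $\omega_i=\alpha_i+\mathrm ib_i$, $i=1,\dots,m$. For $i=m,m-1,\dots,1$, it performs the following steps.

- Let $Q_i$ be the Euclidean norm of the $K$ largest entries in the list consisting of $w_{i+1},\dots,w_m$ and $K$ copies of $q$.
- Determine $t_i\in[0,\tau]$ and $w_i$ from
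$$
t_i=\Pi_{[0,\tau]}\big(\delta\log(Q_i/w_i)\big),\qquad w_i=\big(b_i^2+\kappa(t_i)^2\alpha_i^2\big)^{1/2}, \tag{3.2}
$$
with $t_i=\tau$ if $\omega_i=0$.
- Output $\omega_i'=\alpha_i'+\mathrm ib_i':=e^{\mathrm i\psi(t_i)}\omega_i$.

Define $Q_0$ in the same way. Since $|\kappa'|\le\kappa$, equation (3.2) is a fixed-point equation for a $\delta$-contraction in $t_i$. Its solution is unique and locally Lipschitz in $(\omega,q)$. It equals $\tau$ near $\omega_i=0$.

Call $i$ *active* if $w_i\ge Q_i/M$. Three properties follow directly from the definition.

- **(L1)** If $w_i\ge Q_i$, then $\omega_i'=-\omega_i$.
- **(L2)** If $i$ is inactive, then $\omega_i'=\omega_i$ on a neighborhood of $(\omega,q)$.
- **(L3)** If $4\alpha_i^2+b_i^2\le q^2$, then $w_i\le q$. In this case $i$ is inactive and $w_i$ affects none of the $Q_l$.

Composing $\ell$ layers could in principle produce distortion $e^{C\ell\delta}$. The next lemma prevents this. It charges the distortion, up to a small remainder, to the variables $b_i$, each of which will be used by only one layer.

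**Lemma 3.2 (sparsity and distortion of a layer).** *The following hold.*

*(i) At most $8M^2\log\max\{1,2\|\omega\|/q\}$ indices are active.*

*(ii) Given a choice of differentials, let $\sigma:=|dq|/q$ and $[\![y]\!]^2:=|dy|^2+\sigma^2|y|^2$. There is a set $U$ containing the active indices, of size at most $K+1$ times their number, such that*

$$
\sum_{i}\Big||d\omega_i'|^2-|d\omega_i|^2\Big|\le C\delta\sum_{i\in U}\Big([\![b_i]\!]^2+[\![b_i']\!]^2+\ell^{-2}[\![\omega_i]\!]^2\Big). \tag{3.3}
$$

*Proof.* (i) The smallest of the $K$ entries defining $Q_i$ has square at most $Q_i^2/K$. Replacing it by $w_i$ gives, for active $i$,

$$
Q_{i-1}^2\ge Q_i^2+w_i^2-Q_i^2/K\ge Q_i^2+\tfrac12w_i^2\ge\big(1+\tfrac1{2M^2}\big)Q_i^2. \tag{3.4}
$$

Moreover, $Q_{i-1}\ge Q_i$ for all $i$, and $Q_0/Q_m\le\max\{1,2\|\omega\|/q\}$. Taking logarithms proves the claim.

(ii) Let $I:=\{i\mid Q_i/M\le w_i\le Q_i\}$. Outside $I$ we have $dt_i=0$. Write

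$$
Q_i^2=\max\Big\{\sum_{l\in\Gamma}w_l^2+(K-|\Gamma|)q^2\ \Big|\ \Gamma\subseteq\{i+1,\dots,m\},\ |\Gamma|\le K\Big\}.
$$

For each $i\in I$, some maximizer $\Gamma_i$ satisfies

$$
Q_i|dQ_i|\le\sigma Q_i^2+\sum_{l\in\Gamma_i}w_l|dw_l|. \tag{3.5}
$$

Let $U$ consist of the active indices and the elements of these sets $\Gamma_i$. Norms of indexed families below are taken over $U$.

*A Hardy inequality.* For $l\in\Gamma_i$ we have $Q_{l-1}^2\ge\sum_{l'\in\Gamma_i,\,l'\ge l}w_{l'}^2$. Comparison with $\int u^{-1/2}\,du$ gives $\sum_{l\in\Gamma_i}w_l^2/Q_{l-1}\le2Q_i$.

Next, $1-(1+u/2)^{-1/2}\ge u/6$ on $[0,1]$. Together with (3.4), this gives $w_i^2/Q_i^3\le6(Q_i^{-1}-Q_{i-1}^{-1})$ for $i\in I$. By Cauchy–Schwarz and telescoping,

$$
\sum_{i\in I}\frac{w_i^2}{Q_i^4}\Big(\sum_{l\in\Gamma_i}w_l|dw_l|\Big)^2
\le2\sum_{l\in U}Q_{l-1}|dw_l|^2\sum_{i\in I,\ i<l}\frac{w_i^2}{Q_i^3}
\le12\|dw\|^2. \tag{3.6}
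$$

*Variation of the angles.* Write $\kappa_i=\kappa(t_i)$ and $\psi_i=\psi(t_i)$, and set

$$
v_i:=\big(|db_i|^2+\kappa_i^2|d\alpha_i|^2\big)^{1/2},\qquad s_i:=w_i|dt_i| .
$$

From $|\kappa'|\le\kappa$ we get $|dw_i|\le v_i+s_i$. For $i\in I$, equation (3.2) gives $s_i\le\delta(|dw_i|+w_i|dQ_i|/Q_i)$. Hence (3.5) and (3.6) yield $\|s\|\le5\delta(\|v\|+\|s\|+\sigma\|w\|)$. For small $\delta$,

$$
\|s\|\le10\delta(\|v\|+\sigma\|w\|). \tag{3.7}
$$

*Change of norm.* We have $d\omega_i'=e^{\mathrm i\psi_i}(d\omega_i+\mathrm i\omega_i\,d\psi_i)$ and $|d\psi_i|=\kappa_i|dt_i|$. Also $\kappa_i|\omega_i|\le2w_i$ and $\kappa_i|\alpha_i\,db_i-b_i\,d\alpha_i|\le w_iv_i$. Therefore

$$
\Big||d\omega_i'|^2-|d\omega_i|^2\Big|\le2v_is_i+4s_i^2. \tag{3.8}
$$

The identity $b_i'=\alpha_i\sin\psi_i+b_i\cos\psi_i$ and its differential imply

$$
w_i\le2|b_i|+|b_i'|+|\alpha_i|/\ell,\qquad v_i\le2|db_i|+|db_i'|+|d\alpha_i|/\ell+2s_i .
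$$

Use (3.7) to absorb the term $2s_i$. It follows that $(\|v\|+\sigma\|w\|)^2$ is at most a constant times the sum on the right of (3.3). Summing (3.8) and applying (3.7) once more proves (3.3). ∎

### 3.2 A tree of layers

Let $N:=2^{\ell+1}-1$. An index $k\in\{1,\dots,N\}$ has *level* $j$ if $k/2^j$ is an odd integer. Its *block* is $\{k-2^j+1,\dots,k+2^j-1\}$. The smallest element of a block, which is odd, is its *head*.

Blocks of the same level are disjoint. For $j\ge1$, the block of $k$ consists of $k$ and two blocks of level $j-1$, with heads $h=k-2^j+1$ and $k+1$.

For $\lambda>0$, set

$$
\eta_j:=\tfrac1{20}(10M\ell)^{j-\ell},\qquad q_j:=3\lambda\eta_{j-1}.
$$

Starting from $y^0=y\in\mathbb R^N$, obtain $y^j$ from $y^{j-1}$ as follows. For the indices $k$ of level $j$, listed in increasing order, form

$$
\omega_k=\frac{y_h^{j-1}-y_{k+1}^{j-1}}{\sqrt2}+\mathrm i\,y_k^{j-1}.
$$

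Apply the layer with threshold $q_j$ to these numbers. Keep the sums $y_h+y_{k+1}$ and all other coordinates fixed. In particular, $\omega_k'=-\omega_k$ exchanges the two head coordinates.

Define $\Psi_\lambda(y):=y^\ell$. This map preserves norms and is locally Lipschitz in $(y,\lambda)$.

**Proposition 3.3 (a sparse chain).** *The following hold.*

*(i) Suppose that $1\le f\le N$ and $|y_k|\le\lambda\eta_0$ for all $k\ge f$. Then $|\Psi_\lambda(y)_1|\le\lambda/20$. Moreover, $\Psi_\lambda(y)-y$ vanishes in the coordinates $k>f+1$, and it is unchanged if these coordinates of $y$ are replaced by zero.*

*(ii) Suppose that $\|y\|\le\lambda\sqrt N$. For each choice of differentials there is a set $A\ni1$ with*

$$
|A|\le\Sigma:=1+24\ell(K+1)M^2\log(\sqrt N/\eta_0)
$$

*such that, near the given point, $\Psi_\lambda(y)-y$ is supported in $A$. With $y'=\Psi_\lambda(y)$ and $\sigma=|d\lambda|/\lambda$,*

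$$
\Big|\|dy'_A\|^2-\|dy_A\|^2\Big|\le C\delta\big(\|dy_A\|^2+\sigma^2\|y_A\|^2\big). \tag{3.9}
$$

*Proof.* (i) We show by induction on $j$ that $|y_h^j|\le\lambda\eta_j$ whenever $h$ is the head of a level-$j$ block whose last element is at least $f$. For $j=0$ this is the hypothesis. For $j\ge1$, let $k$ be the center of such a block. Coordinate $k$ has not been changed by earlier layers.

Suppose first that $k>f$. The induction hypothesis applies to both sub-blocks, so $4\alpha_k^2+b_k^2\le9\lambda^2\eta_{j-1}^2=q_j^2$. By (L3), $k$ is inactive and the head coordinate is unchanged.

Suppose next that $k\le f$. The induction hypothesis still gives $|y_{k+1}^{j-1}|\le\lambda\eta_{j-1}$. All later indices of level $j$ exceed $f$, so $Q_k=\sqrt Kq_j\le6M\lambda\eta_{j-1}$. If $w_k\ge Q_k$, then $y_h^j=y_{k+1}^{j-1}$ by (L1). Otherwise $|\omega_k|\le\ell w_k\le6M\ell\lambda\eta_{j-1}$, and

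$$
|y_h^j|=\big|y_{k+1}^{j-1}+(\alpha_k+\alpha_k')/\sqrt2\big|\le(1+6\sqrt2M\ell)\lambda\eta_{j-1}\le\lambda\eta_j .
$$

This completes the induction, and the case $j=\ell$ is the first claim.

We also showed that every even index $k>f$ satisfies (L3). The remaining even indices involve only coordinates up to $f+1$. The same statements hold for the truncated vector, which proves the other claims.

(ii) Apply Lemma 3.2(ii) to layer $j$ and call the resulting set $U_j$. Let $A$ contain $1$ and the three coordinates belonging to each element of each $U_j$. Lemma 3.2(i) gives $|A|\le\Sigma$.

By (L2), no coordinate outside $A$ is changed near the given point. Hence $\|y^j_A\|$ does not depend on $j$. Put $E_j:=\|dy^j_A\|^2+\sigma^2\|y_A\|^2$.

An even coordinate $k$ is used by exactly one layer, so $b_k=y_k^0$ and $b_k'=y_k^\ell$. Summing (3.3) over the layers therefore gives

$$
\sum_{j=1}^\ell|E_j-E_{j-1}|\le C\delta\Big(E_0+E_\ell+\ell^{-2}\sum_{j<\ell}E_j\Big)\le3C\delta\max_jE_j .
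$$

For small $\delta$ this implies $\max_jE_j\le2E_0$, and (3.9) follows. ∎

### 3.3 The lower bound

**Theorem 3.4 (inverting near-isometries).** *There is an absolute constant $c>0$ with the following property. Let $\delta\in(0,1]$ and $s:=n^{c\delta}\ge2$. There is a distribution over $(1+\delta)$-bi-Lipschitz homeomorphisms $F$ of $\mathbb R^n$ with $F(0)=0$ such that every randomized algorithm making at most $2^s$ calls to a local oracle for $F$ returns a point with*

$$
\|F(x)-e_1\|<\tfrac12
$$

*with probability at most $2^{-s}$.*

*Proof.* After decreasing $c$, it suffices to obtain $(1+O(\delta))$-bi-Lipschitz maps for $\delta\le\delta_0$. Let $\ell:=\lceil s\rceil+1$.

*Construction.* Let $H_2,\dots,H_N$ be independent copies of the homeomorphism of $\mathbb R^p$ in Lemma 3.1, with

$$
R=2/\eta_0,\qquad D=\lceil2\log_2R\rceil\ge\ell,\qquad B=\lceil De^{1/\delta}/\delta\rceil .
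$$

Then $RB^{-D}\le\eta_0/2$.

Fix unit vectors $u_2,\dots,u_N\in\mathbb R^r$ with $|\langle u_k,u_l\rangle|\le\delta/\Sigma$ for $k\ne l$. By Hoeffding's inequality, normalized random sign vectors achieve this with $r=O(\Sigma^2\delta^{-2}\log N)$. The Gram matrix of any collection of at most $\Sigma$ of these vectors has spectrum in $[1-\delta,1+\delta]$.

For $x=(x_1,W)\in\mathbb R\times\mathbb R^{p\times r}$ and $2\le k\le N$, set

$$
\lambda=1+\|x\|^2,\qquad Z_k=Wu_k,\qquad y_1=x_1,\qquad y_k=H_k(Z_k)_1,
$$

$$
y'=\Psi_\lambda(y),\qquad Z_k'=H_k^{-1}\big(H_k(Z_k)+(y_k'-y_k)e_1\big).
$$

Define

$$
F(x):=\Big(y_1',\ W+\sum_{k=2}^N(Z_k'-Z_k)u_k^\top\Big). \tag{3.10}
$$

This map is locally Lipschitz and fixes $0$.

By (3.1), the numbers $M,\Sigma,D,B,p,r$ and the dimension $1+pr$ are all at most $\ell^{C/\delta}$. Since $\ell\le s^2$, the dimension is at most $n$ if $c$ is small. Taking the direct sum with an identity map gives dimension exactly $n$ and affects none of the claims.

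*Every realization is a near-isometry.* We have $|y_k|\le2\|x\|\le\lambda$ for all $k$, so Proposition 3.3(ii) applies at every $x$. Fix a choice of differentials and the corresponding set $A$. The sums below range over $A\setminus\{1\}$. The Gram matrix bound gives

$$
\sum\|Z_k\|^2\le2\|x\|^2,\qquad\sum\|dZ_k\|^2\le2 .
$$

Thus $\|y_A\|=O(\|x\|)$ and $\|dy_A\|=O(1)$. Since $\sigma\|x\|\le2$, inequality (3.9) gives $\|dy_A'\|^2-\|dy_A\|^2=O(\delta)$.

The vectors $H_k(Z_k)$ and $H_k(Z_k')$ differ only in their first coordinates, which are $y_k$ and $y_k'$. As each $H_k$ is $(1+O(\delta))$-bi-Lipschitz, we obtain $\sum\|dZ_k'\|^2=O(1)$ and

$$
|dy_1'|^2-|dy_1|^2+\sum\big(\|dZ_k'\|^2-\|dZ_k\|^2\big)=O(\delta). \tag{3.11}
$$

The terms of (3.10) with $k\notin A$ vanish near $x$. With $\Delta_k=dZ_k'-dZ_k$, the Gram matrix bound gives

$$
\begin{aligned}
\Big\|dW+\sum\Delta_ku_k^\top\Big\|^2
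&=\|dW\|^2+2\sum\langle dZ_k,\Delta_k\rangle+(1+O(\delta))\sum\|\Delta_k\|^2\\
&=\|dW\|^2+\sum\big(\|dZ_k'\|^2-\|dZ_k\|^2\big)+O(\delta).
\end{aligned}
$$

Together with (3.11), this shows $\|dF\|^2=1+O(\delta)$. By Lemma A.1, $F$ is a $(1+O(\delta))$-bi-Lipschitz homeomorphism.

*Hidden points.* For $2\le f\le N$, call $x$ *$f$-hidden* if $|y_k|<\lambda\eta_0$ for all $k\ge f$. This is an open condition on $x$, and it involves only $H_f,\dots,H_N$.

Every point with $\|x\|\ge R$ is $f$-hidden, because $|y_k|\le2\|x\|\le\eta_0\|x\|^2$. For smaller $x$ we have $\|Z_k\|\le R$, so Lemma 3.1 applies. Thus, for every fixed $x$,

$$
\mathbb P(x\text{ is not }f\text{-hidden})\le4NDe^{-B^2/64}. \tag{3.12}
$$

An $f$-hidden point satisfies $\|F(x)-e_1\|\ge1/2$. Indeed, if $\|x\|\le3$, Proposition 3.3(i) gives $|F(x)_1|\le\lambda/20\le1/2$. If $\|x\|>3$, then $\|F(x)\|\ge\|x\|/2>3/2$.

Let $F^f$ be defined like $F$, but with $y_k:=0$ for $k>f+1$ and with the corresponding terms omitted from (3.10). It depends only on the $H_k$ with $k\le f+1$. By Proposition 3.3(i), $F=F^f$ near every $f$-hidden point.

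*The algorithm.* Fix its random seed and count its output as one more query. There are then at most $2^s+1\le N/2$ queries.

Consider the simulated run in which the $i$th query $x^i$ is answered using $F^{2i}$. In this run, $x^i$ depends only on the $H_k$ with $k\le2i-1$. It is therefore independent of $H_{2i},\dots,H_N$. By (3.12), every $x^i$ is $2i$-hidden except on an event of probability at most

$$
4N^2De^{-B^2/64}\le2^{-\ell}\le2^{-s}.
$$

The first inequality holds for small $\delta$ because $B\ge D/\delta$ and $D\ge\ell$.

Outside this event, each simulated answer equals the true answer. By induction the true and simulated runs coincide, and the output has residual at least $1/2$. ∎

## 4. Exact thresholds for comonotone and semimonotone problems

We first apply Theorem 3.4 to equations. The upper bound in the next result, which includes the boundary case left out by (1.2), is proved in Appendix B.

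**Theorem 4.1 (comonotone equations).** *Consider $L$-Lipschitz $\rho$-comonotone maps $T:\mathbb R^n\to\mathbb R^n$ with a zero of norm at most $R$.*

*(i) If $[\rho]_-L\le1$ and $0<\varepsilon\le LR$, a deterministic algorithm finds $x$ with $\|T(x)\|\le\varepsilon$ using $\widetilde O(n^{5/2}L^2R^2/\varepsilon^2)$ evaluations of $T$.*

*(ii) If $[\rho]_-L>1$, let $\delta=\min\{[\rho]_-L-1,1\}$ and suppose that $s:=n^{c\delta/3}\ge2$. For every randomized algorithm making at most $2^s$ local queries, there is a map in the class on which it achieves $\|T(x)\|<LR/4$ with probability at most $2^{-s}$. This map is a homeomorphism with a $(2/L)$-Lipschitz inverse.*

*Proof of (ii).* Let $\beta=1+\delta/3$, so that $\beta^2\le\min\{|\rho|L,2\}$. Draw a $\beta$-bi-Lipschitz map $F$ from Theorem 3.4 and put

$$
T(x):=LR\beta^{-2}\big(F(\beta x/R)-e_1\big).
$$

Its zero has norm at most $R$, and $L\beta^{-2}\|\Delta x\|\le\|\Delta T\|\le L\|\Delta x\|$. Consequently,

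$$
\langle\Delta x,\Delta T\rangle\ge-(\beta^2/L)\|\Delta T\|^2\ge\rho\|\Delta T\|^2 .
$$

A query to $T$ is a query to $F$, and $\|T(x)\|<LR/4$ implies $\|F(\beta x/R)-e_1\|<1/2$. The claim follows by averaging over $F$. ∎

Part (ii) also applies to the larger weak Minty class. It confirms the conjectured limit $1/L$ for general Lipschitz operators, and does so for methods of every order.

We now return to (P), with $\gamma$, $\nu$ and $G$ as in Section 2.

**Theorem 4.2 (linkage problems).** *Let $\mu,\rho<0$ with $\mu\rho\ge1$, and let $L\ge1/2$. Consider maximally $(\mu\Pi_{X^\perp},\rho\Pi_X)$-semimonotone operators $S$ whose residual operator $G$ is everywhere defined and $L$-Lipschitz.*

*(i) Suppose that $\nu L\le1$, that $G$ has a zero of norm at most $R$, and that $0<\varepsilon\le LR$. Then $\widetilde O(n^{5/2}L^2R^2/\varepsilon^2)$ resolvent evaluations suffice to find $(x,\gamma y)\in\operatorname{gph}S$ with $\|\Pi_{X^\perp}x+\Pi_Xy\|\le\varepsilon$.*

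*(ii) Suppose that $\nu L>1$. Let $\delta=\min\{\nu L-1,1\}$ and $s=n^{c\delta/3}\ge2$, and let $X$ be the consensus subspace of $\mathbb R^n\times\mathbb R^n$. There is a distribution over operators in this class such that:*

- *$S$ is Lipschitz, with a constant independent of $n$;*
- *its resolvents for all positive stepsizes are single-valued and everywhere defined;*
- *(P) has a unique solution $(x^\star,y^\star)$, and $\|x^\star\|\le\sqrt2$;*
- *every randomized algorithm making at most $2^s$ evaluations of $S$ or its resolvents, with adaptively chosen stepsizes, finds $x$ with $\|x-x^\star\|<1/4$ with probability at most $2^{-s}$.*

*Proof.* (i) By Lemma 2.1, Theorem 4.1(i) applies to $G$.

(ii) Draw $T$ as in the proof of Theorem 4.1(ii), with modulus $-\nu$ and $R=1$. Define

$$
S(x_1,x_2):=\gamma\big(x_1,\ x_2-2x_1+4T(x_1)\big).
$$

Substitution in (2.1) gives

$$
G(u_1,u_2)=\big(2T(u_1/2),\ u_2/2\big).
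$$

This is an $L$-Lipschitz $(-\nu)$-comonotone homeomorphism. The map $G^{-1}+\nu\,\mathrm{id}$ is continuous, monotone and everywhere defined, hence maximally monotone. Lemma 2.1 therefore shows that $S$ is maximally semimonotone. The unique solution has $x^\star=(z^\star,z^\star)$, where $T(z^\star)=0$.

For every $\theta>0$, the equation $x+\theta\gamma^{-1}S(x)=u$ has the unique solution

$$
x_1=\frac{u_1}{1+\theta},\qquad x_2=\frac{u_2+2\theta x_1-4\theta T(x_1)}{1+\theta}.
$$

Each oracle call can thus be simulated by one evaluation of $T$. Finally, $\|x-x^\star\|<1/4$ implies $\|T(x_1)\|<L/4$. ∎

Taking $L=\max\{2/\nu,1/2\}$ gives $\delta=1$ and the following conclusion.

**Corollary 4.3 (sharpness of (1.1)).** *For every pair of moduli with $[\mu]_-[\rho]_->1$, solving maximally semimonotone linkage problems to constant accuracy requires $2^{n^{\Omega(1)}}$ operator or resolvent evaluations. The exponent does not depend on the moduli.*

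Table 1 compares these results with the earlier ones.

**Table 1.** Oracle complexity for fixed moduli, Lipschitz constants and initial distance.

| Problem | Range | Complexity | Source |
|---|---|---|---|
| Comonotone equation | $[\rho]_-L<1$ | $\widetilde O(\varepsilon^{-1})$ | [1] |
| Comonotone equation | $[\rho]_-L=1$ | $\widetilde O(n^{5/2}\varepsilon^{-2})$ | Theorem 4.1(i) |
| Comonotone equation | $[\rho]_-L>1$ | at least $2^{n^{\Omega(\delta)}}$ | Theorem 4.1(ii) |
| Linkage problem | $[\mu]_-[\rho]_-<1$ | $O(\varepsilon^{-2})$ | [6] |
| Linkage problem, $L$-Lipschitz $G$ | $0\le\nu L\le1$ | $\widetilde O(n^{5/2}\varepsilon^{-2})$ | Theorem 4.2(i) |
| Linkage problem | $[\mu]_-[\rho]_->1$ | at least $2^{n^{\Omega(1)}}$ | Corollary 4.3 |

## 5. Conclusion

Up to its boundary, the range of moduli handled by progressive decoupling+ is the largest on which any resolvent-based method can be efficient without further assumptions. The same holds for the limit $1/L$ for comonotone equations. Both results follow from the fact that a nonsmooth equation can be hard to solve even when its condition number is arbitrarily close to one.

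Several questions remain. We do not know whether the exponent $c\delta$ in Theorem 3.4 must tend to zero with $\delta$. The case $[\mu]_-[\rho]_-=1$ is settled here only for a Lipschitz residual operator. Finally, our instances are general operators, and the lower bounds make no claim about subdifferentials or saddle gradients.

## Appendix A. Auxiliary lemmas

The following is a standard version of Hadamard's global inversion theorem.

**Lemma A.1 (global inversion).** *Let $F:\mathbb R^n\to\mathbb R^n$ be locally Lipschitz. Suppose that $1/\beta\le\|dF\|\le\beta$ at every point and for every choice of differentials. Then $F$ is a $\beta$-bi-Lipschitz homeomorphism.*

*Proof.* Let $\beta'>\beta$. By the definition of differentials, every point has a neighborhood on which $F$ is $\beta'$-bi-Lipschitz. By invariance of domain, $F$ is a local homeomorphism.

A partial lift of a unit-speed rectifiable path is $\beta'$-Lipschitz. It therefore has a limit at its endpoint and can be continued. Hence $F$ is a covering map, and it is a homeomorphism because $\mathbb R^n$ is simply connected.

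The local Lipschitz bounds on $F$ and $F^{-1}$ become global by subdividing segments. Let $\beta'\downarrow\beta$. ∎

## Appendix B. Omitted proofs

### Proof of Lemma 3.1 (hiding a coordinate)

We exchange the first coordinate with a sequence of oscillating functions. Their gradients typically have length close to one, while their values decrease geometrically.

*Construction.* Let $m=B^8$ and $r_k=2RB^{1-k}$. Take independent uniform phases $\phi_{kl}\in[0,2\pi]$. For $z\in\mathbb R^m$ and $1\le k\le D$, put

$$
h_k(z)=\frac{\sqrt2\,r_k}{B^6}\sum_{l=1}^m\Big(\sin\big(B^2z_l/r_k+\phi_{kl}\big)-\sin\phi_{kl}\Big),
$$

$$
g_k(z)=\|\nabla h_k(z)\|^2-1=\frac1m\sum_{l=1}^m\cos\big(2B^2z_l/r_k+2\phi_{kl}\big).
$$

For all $z$ and all phases,

$$
\|\nabla h_k\|\le\sqrt2,\qquad\max\{\|\nabla^2h_k\|_{\rm op},\|\nabla g_k\|\}\le\frac2{B^2r_k}. \tag{B.1}
$$

Write $Z=(a_0,z^1,\dots,z^D)$, and evaluate $h_k$ and $g_k$ at $z^k$. For $k=1,\dots,D$, define successively

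$$
\varrho_k=|a_{k-1}+\mathrm ih_k|,
$$

$$
\theta_k=\frac\pi2\,\Pi_{[0,1]}\min\Big\{1-\delta\log\frac{\varrho_k}{3r_k},\quad 2-\frac{|g_k|}\delta,\quad 2-\frac{\varrho_j}{r_j}\ \ (j<k)\Big\},
$$

$$
a_k+\mathrm ih_k'=e^{\mathrm i\theta_k}(a_{k-1}+\mathrm ih_k).
$$

The first entry of the minimum is $+\infty$ at $\varrho_k=0$, and it has no effect when $\varrho_k<3r_k$. Set

$$
H(Z):=\Big(a_D,\ \big(z^k+(h_k'-h_k)\nabla h_k(z^k)\big)_{k=1}^D\Big).
$$

This map is locally Lipschitz and fixes $0$.

*Probability estimate.* Fix $Z$ with $\|Z\|\le R$. Hoeffding's inequality gives

$$
\mathbb P(|h_k|>r_{k+1}/2)\le2e^{-B^2/64},\qquad\mathbb P(|g_k|>\delta)\le2e^{-m\delta^2/2}\le2e^{-B^2/64}.
$$

Suppose that none of these $2D$ events occurs. Starting from $|a_0|\le r_1/2$, induction gives $\varrho_k\le r_k$, $\theta_k=\pi/2$ and $|a_k|=|h_k|\le r_{k+1}/2$. In particular, $|a_D|\le RB^{-D}$.

*Distortion.* Now fix arbitrary phases, an arbitrary point and a choice of differentials. Call $k$ *live* if $\theta_k$ does not vanish on a whole neighborhood of the point. A live index satisfies

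$$
\varrho_k\le3e^{1/\delta}r_k,\qquad|g_k|\le2\delta,\qquad\varrho_j\le2r_j\quad(j<k).
$$

In particular, at most one live index has $\varrho_k\ge3r_k$.

Let $E_k$ be the norm of the differential of $(a_k,h_1',\dots,h_k',h_{k+1},\dots,h_D)$, and let $E=\max\{1,E_0,\dots,E_D\}$. Then $E_0\le\sqrt2$ and $|d\varrho_j|\le E$. For live $k$, we use (B.1), the bound $r_k/r_j\le1/B$ for $j<k$, and $e^{1/\delta}/B\le\delta/D$ to get

$$
|E_k-E_{k-1}|\le\varrho_k|d\theta_k|\le\frac\pi2\Big(\delta\,\mathbf 1_{\{\varrho_k\ge3r_k\}}+\frac{3\delta}D\Big)E .
$$

For other $k$ we have $E_k=E_{k-1}$. Thus $|E_k-E_0|\le2\pi\delta E$ for all $k$. It follows that $E\le2$ and $E_D^2-E_0^2=O(\delta)$.

Let $\Delta_k=dh_k'-dh_k$. It vanishes unless $k$ is live, and $\sum_k\Delta_k^2=O(1)$. The terms $(h_k'-h_k)\nabla^2h_k\,dz^k$ in $dH$ lie in orthogonal blocks, and their total norm is at most $12e^{1/\delta}/B^2=O(\delta)$. The rest of $dH$ has squared norm

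$$
|da_D|^2+\sum_k\|dz^k+\Delta_k\nabla h_k\|^2=1+E_D^2-E_0^2+\sum_kg_k\Delta_k^2=1+O(\delta).
$$

Lemma A.1 completes the proof. ∎

### Proof of Theorem 4.1(i)

By scaling, assume $L=R=1$. We may then take $\rho=-1$. Let $\theta=1/(32\sqrt n)$ and $P_\pm=\mathrm{id}+(1\pm\theta)T$. We compute $P_+^{-1}$ by comparing it with $P_-^{-1}$.

*The comparison map.* For two points, write $g=\Delta T$ and $u=\Delta x+g$. Comonotonicity and the Lipschitz bound give $0\le\langle u,g\rangle\le\|u\|^2/2$. Since $\Delta P_\pm=u\pm\theta g$,

$$
0\le\|\Delta P_+\|^2-\|\Delta P_-\|^2\le2\theta\|u\|^2,\qquad\|\Delta P_-\|^2\ge(1-\theta)\|u\|^2 .
$$

The point $P_-^{-1}(y)$ is the fixed point of the contraction $x\mapsto y-(1-\theta)T(x)$. Thus $P_-^{-1}$ is $\theta^{-1}$-Lipschitz and can be approximated with $\widetilde O(\theta^{-1})$ evaluations. The same cost applies to $\Phi:=P_+\circ P_-^{-1}$, which satisfies

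$$
\|\Delta y\|^2\le\|\Delta\Phi\|^2\le(1+4\theta)\|\Delta y\|^2. \tag{B.2}
$$

By Lemma A.1, $\Phi$ is bijective.

*Inverting $\Phi$.* Suppose that $\|z-\Phi(y)\|\le r$, and put

$$
y^+=y+r^{-1}\sum_{i=1}^n\langle\Phi(y+re_i)-\Phi(y),\ z-\Phi(y)\rangle\,e_i .
$$

Let $y^\star=\Phi^{-1}(z)$, so that $\|y^\star-y\|\le r$. By polarization and (B.2), the $i$th inner product differs from $\langle re_i,y^\star-y\rangle$ by at most $8\theta r^2$. Hence $\|y^+-y^\star\|\le8\theta\sqrt n\,r=r/4$.

Errors of at most $r/(100\sqrt n)$ in the values of $\Phi$ change $y^+$ by at most $r/20$. Even with these errors, $\|z-\Phi(y^+)\|\le r/2$. Repeating the step approximates $P_+^{-1}(z)=P_-^{-1}(y^\star)$ with $\widetilde O(n/\theta)$ evaluations of $T$.

*The outer iteration.* The map $Y:=T\circ P_+^{-1}$ is $\theta$-cocoercive, because $\langle u+\theta g,g\rangle\ge\theta\|g\|^2$. It vanishes at a zero $x^\star$ of $T$ with $\|x^\star\|\le1$. The relaxed proximal iteration $z^{k+1}=z^k-\theta Y(z^k)$, started at $0$, satisfies

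$$
\|z^{k+1}-x^\star\|^2\le\|z^k-x^\star\|^2-\theta^2\|Y(z^k)\|^2 .
$$

Thus $\|Y(z^k)\|\le\varepsilon/2$ for some $k<k_0:=\lceil4/(\theta\varepsilon)^2\rceil$.

The iteration map is nonexpansive and $Y$ is $\theta^{-1}$-Lipschitz. If each resolvent is computed within $\zeta=\varepsilon/(2k_0)$, the $k$th iterate changes by at most $k\theta\zeta$. The computed value of $T$ then differs from $Y(z^k)$ by at most $(k+1)\zeta\le\varepsilon/2$. One of the computed resolvent points therefore has residual at most $\varepsilon$.

All norms and inverse tolerances are polynomial in $n/\varepsilon$. The total cost is $\widetilde O(k_0n/\theta)=\widetilde O(n^{5/2}\varepsilon^{-2})$. ∎

## References

[1] A. Alacaoglu, D. Kim, S. J. Wright. Revisiting inexact fixed-point iterations for min-max problems: stochasticity and structured nonconvexity. arXiv:2402.05071, 2024.

[2] J. H. Alcantara. Degenerate preconditioned proximal point algorithms as forward methods for nonmonotone inclusions. arXiv:2611.20523, 2026.

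[3] J. H. Alcantara, M. N. Dao, A. Takeda. A splitting framework for composite semimonotone inclusions. arXiv:2608.16609, 2026.

[4] I. Anagnostides, G. Farina, T. Sandholm, B. H. Zhang. A polynomial-time algorithm for variational inequalities under the Minty condition. arXiv:2504.03432, 2025.

[5] Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. *Math. Program.* 184, 2020.

[6] B. Evens, P. Latafat, P. Patrinos. Spingarn's method and progressive decoupling beyond elicitable monotonicity. *Comput. Optim. Appl.* 95, 777–817, 2026.

[7] Y. Fan, Y. Li, B. Chen. Weaker MVI condition: extragradient methods with multi-step exploration. *ICLR*, 2024.

[8] E. Gorbunov, A. Taylor, S. Horváth, G. Gidel. Convergence of proximal point and extragradient-based methods beyond monotonicity: the case of negative comonotonicity. *ICML*, 2023.

[9] M. D. Hirsch, C. H. Papadimitriou, S. A. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *J. Complexity* 5, 1989.

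[10] D. J. Ives, D. Preiss. Not too well differentiable Lipschitz isomorphisms. *Israel J. Math.* 115, 2000.

[11] M. Jardim, C. Sagastizábal, M. Solodov. Solving quasi-variational inequalities using the progressive decoupling of linkages. arXiv:2608.27694, 2026.

[12] F. John. Rotation and strain. *Comm. Pure Appl. Math.* 14, 391–413, 1961.

[13] W. B. Johnson, J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. *Contemp. Math.* 26, 1984.

[14] N. J. Kalton. A remark on quasi-isometries. *Proc. Amer. Math. Soc.* 131, 2003.

[15] E. Matoušková. Almost isometries of balls. *J. Funct. Anal.* 190, 2002.

[16] A. S. Nemirovski, D. B. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[17] T. Pethick, I. Mavrothalassitis, V. Cevher. Efficient interpolation between extragradient and proximal methods for weak MVIs. *ICLR*, 2025.

[18] R. T. Rockafellar. Progressive decoupling of linkages in optimization and variational inequalities with elicitable convexity or monotonicity. *Set-Valued Var. Anal.* 27, 863–893, 2019.

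[19] C. Rösnick-Neugebauer. Closed sets and operators thereon: representations, computability and complexity. *Log. Methods Comput. Sci.* 14(2), 2018.

[20] J. E. Spingarn. Partial inverse of a monotone operator. *Appl. Math. Optim.* 10, 247–265, 1983.
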